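\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\W}{{}^{\omega>}\omega}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\lx}{<_{\mathrm{lex}}}
\newcommand{\len}{<_{\mathrm{len}}}
\newcommand{\etb}{\bar{\eta}}
\newcommand{\nub}{\bar{\nu}}
\newcommand{\mub}{\bar{\mu}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\lev}{\operatorname{lev}}

\title{Indiscernible trees from indiscernible sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the modeling theorems for $\s$- and $\str$-indiscernible trees, and of Shelah's dichotomy in the form proved by Kim, Kim and Scow: if a formula has the tree property, then a finite conjunction of its instances has TP$_1$ or TP$_2$. An $\s$-indiscernible tree is written down explicitly from one order-indiscernible sequence. The dichotomy is then proved inside one such tree, by asking how large a consistent antichain can be. Neither argument uses induction. In the Appendix, the first construction is applied to Shelah's partition theorem for trees.
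\end{abstract}

\maketitle

\section{Introduction}

A dividing line in classification theory is often given by a pattern of consistency and inconsistency among the instances of a formula. To work with such a pattern, one first makes its parameters indiscernible. For parameters indexed by a linear order this is the classical construction of Ehrenfeucht and Mostowski \cite{em56}. For parameters indexed by the tree $\W$, Shelah \cite{sh90} used two notions of indiscernibility. One remembers the level of each node, and the other remembers only how levels compare.

Kim, Kim and Scow \cite{kks14} named these notions $\s$- and $\str$-indiscernibility and proved a \emph{modeling theorem} for each. Their main theorems are two applications. First, witnesses to an $\s$-type or $\str$-type property can be chosen indiscernible in the corresponding sense \cite[Thm 5.3]{kks14}. Second, if $\varphi(x,y)$ has $k$-TP, then some conjunction $\bigwedge_{i}\varphi(x,y_i)$ has TP$_1$ or TP$_2$ \cite[Thm 5.9]{kks14}, a result which goes back to \cite[Thm III.7.11]{sh90}. In this paper we prove all four theorems from Ramsey's theorem and compactness. There are two simplifications.

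The first concerns the $\s$-modeling theorem, on which the others rest. Takeuchi and Tsuboi \cite{tt12} derive it from Shelah's Erd\H{o}s--Rado theorem for trees. The proof in \cite{kks14} follows Ziegler \cite{zi88}: it is an induction on height, with an infinite recursion over subtrees at each step. One can also pass through a structural Ramsey theorem for finite trees, as Scow does in \cite{sc15}; see Lee \cite{le26} for a recent proof of such theorems by the partite construction. We instead regard the given tree as a family of functions $F_t(i_1,\dots,i_t)=a_{\seq{i_1,\dots,i_t}}$. If $(n_\eta)$ is an increasing indiscernible sequence of nonstandard integers, indexed by the linear order $(\W,\lx)$, then
\[
c_\eta=F_{\ell(\eta)}(n_{\eta\res1},n_{\eta\res2},\dots,n_\eta)
\]
is already the required tree. The closest earlier argument we know is that of Nguyen Van Th\'e \cite{nvt08}. To compute big Ramsey degrees in trees of bounded height, he codes a finite subtree by one integer for each non-root node and applies Ramsey's theorem to the codes. Our construction uses this coding, with the labels in lexicographic order. For the short step from $\s$- to $\str$-indiscernibility we keep the argument of \cite{kks14}.

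The second simplification concerns the dichotomy. The proof in \cite{kks14} uses three modeling theorems, for $\s$-trees, $\str$-trees and arrays. It reduces $k$-TP$_2$ to TP$_2$ by induction on $k$. It then shows that, in the absence of TP$_2$, the witnesses to TP can be made $\str$-indiscernible, and it refers to Adler \cite[Thm 14]{ad07} for the construction of TP$_1$. Our proof uses a single $\s$-indiscernible tree. To a finite set of nodes $S$ we attach its \emph{width}: the supremum of the sizes of antichains such that the copies of $S$ above their members are jointly consistent. If $\{\seq0\}$ has finite width, the widths of longer and longer paths stabilize, and this gives TP$_1$. Otherwise there is a largest number of siblings having infinite width, and this gives TP$_2$.

The operations used in that proof are not new. Conjunctions along paths padded with zeros, conjunctions over blocks of siblings, and mutual indiscernibility above an antichain all appear in Chernikov and Ramsey \cite[\S\S2--3]{cr16}, and the TP$_2$ case is a variant of Adler's argument \cite[Prop.~13]{ad07}. Maximizing a number of jointly consistent paths is also the idea behind the proof in \cite{cr16} that weak $k$-TP$_1$ implies TP$_1$. What we add is to maximize over antichains of all shapes and at all levels. This removes the inductions, and also the need for $\str$-indiscernibles and indiscernible arrays.

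Section \ref{sec:not} fixes notation. Section \ref{sec:ind} gives the definitions of indiscernibility and an explicit description of similar tuples. The modeling theorems are in Section \ref{sec:mod}, and the main theorems, Theorems \ref{witness} and \ref{dich}, are in Section \ref{sec:app}. The Appendix, which is not used elsewhere, gives a short proof of \cite[App.~2.6]{sh90}.

\section{Notation and conventions}\label{sec:not}

Throughout, $T$ is a complete $L$-theory with monster model $\CM$. The letters $x,y,a,b,c$ stand for finite tuples. The members $a_\eta$ of an indexed family all have one length, and $\bar a_{\etb}$ is $(a_{\eta_0},\dots,a_{\eta_{m-1}})$ when $\etb=(\eta_0,\dots,\eta_{m-1})$. We use the classical existence theorem for indiscernibles in the following form. It is \cite[Lemma 5.1.3]{tz12}, applied to the sequence $0,1,2,\dots$.

\begin{fact}\label{em}
Let $N$ be a structure having $(\omega,<)$ as one of its sorts, and let $J$ be an infinite linear order. Then some $N^*\equiv N$ contains, in that sort, a strictly increasing order-indiscernible sequence $(n_j\mid j\in J)$.
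\end{fact}

\subsection{Trees}

For an ordinal $\lambda$, the tree ${}^{\omega>}\lambda$ consists of the finite sequences from $\lambda$. Outside the Appendix we need only $\lambda=\omega$. We write $\ell(\eta)$ for the length, or level, of $\eta$, and $\eta\unlhd\nu$ when $\eta$ is an initial segment of $\nu$. The meet $\eta\wedge\nu$ is the longest common initial segment. In the lexicographic order $\lx$, a node precedes its proper extensions. The relation $\eta\len\nu$ means $\ell(\eta)<\ell(\nu)$, and the predicate $P_t$ names level $t$. The two languages for trees are
\[
L_\s=\{\unlhd,\wedge,\lx,(P_t)_{t<\omega}\},\qquad L_\str=\{\unlhd,\wedge,\lx,\len\}.
\]
As in \cite{kks14}, $\s'$ stands for either $\s$ or $\str$.

An \emph{antichain} is a set of pairwise $\unlhd$-incomparable nodes. The members of an antichain are \emph{distant siblings} if all pairs of them have the same meet, and \emph{siblings} if they are immediate successors of one node. We write $0^n$ for the sequence of $n$ zeros. For sets of nodes $E$ and $S$, we put $E\cat S=\{\eta\cat\sigma\mid\eta\in E,\ \sigma\in S\}$.

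\subsection{The tree properties}

Let $k\geq2$. A formula $\varphi(x,y)$ has \emph{$k$-TP}, witnessed by $(a_\eta\mid\eta\in\W)$, if the formulas $\varphi(x,a_\eta)$ are consistent along each branch, while any $k$ of them indexed by siblings are inconsistent. If inconsistency is required of any $k$ distant siblings, we get \emph{weak $k$-TP$_1$}. If it is required of any antichain of size $k$, we get \emph{$k$-TP$_1$}.

The formula has \emph{$k$-TP$_2$}, witnessed by $(a^i_j\mid i,j<\omega)$, if each row $\{\varphi(x,a^i_j)\mid j<\omega\}$ is $k$-inconsistent and $\{\varphi(x,a^i_{f(i)})\mid i<\omega\}$ is consistent for all $f\colon\omega\to\omega$. We write TP$_1$ and TP$_2$ for the case $k=2$, and TP for ``$k$-TP for some $k$''. A theory has one of these properties when some formula does.

\section{$\s$-indiscernibles and $\str$-indiscernibles}\label{sec:ind}

\begin{dfn}
Finite tuples of nodes are \emph{$\s'$-similar}, written $\etb\sim_{\s'}\nub$, if they have the same quantifier-free $L_{\s'}$-type. Finite sets of nodes are $\s'$-similar if their $\lx$-increasing enumerations are. Let $A=(a_\eta\mid\eta\in\W)$ and $B=(b_\eta\mid\eta\in\W)$.
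\begin{enumerate}
\item $B$ is \emph{$\s'$-indiscernible} if $\bar b_{\etb}$ and $\bar b_{\nub}$ have the same type whenever $\etb\sim_{\s'}\nub$.
\item $B$ is \emph{$\s'$-based on} $A$ if, whenever $\vDash\theta(\bar b_{\etb})$ for an $L$-formula $\theta$, there is $\nub\sim_{\s'}\etb$ with $\vDash\theta(\bar a_{\nub})$.
\item $\EM_{\s'}(A)$ is the set of formulas $\theta(\bar x_{\etb})$ such that $\vDash\theta(\bar a_{\nub})$ for all $\nub\sim_{\s'}\etb$.
\end{enumerate}
\end{dfn}

Taking negations, $B$ is $\s'$-based on $A$ if and only if $B\vDash\EM_{\s'}(A)$. Being $\s'$-based is transitive. Since $\sim_\s$ refines $\sim_\str$, an $\s$-based family is also $\str$-based.

Let $D(\etb)$ be the set of nonempty initial segments of entries of $\etb$.

\begin{lem}\label{sim}
Two tuples $\etb,\nub$ of the same length are $\s$-similar if and only if, for all $i,j$,
\[
\ell(\eta_i\wedge\eta_j)=\ell(\nu_i\wedge\nu_j)\qquad\text{and}\qquad \eta_i\lx\eta_j\iff\nu_i\lx\nu_j .
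\]
In that case $\eta_i\res t\mapsto\nu_i\res t$ is a well-defined $\lx$-preserving bijection $D(\etb)\to D(\nub)$.
\end{lem}

\begin{proof}
The conditions are clearly necessary. Suppose they hold; taking $i=j$ gives $\ell(\eta_i)=\ell(\nu_i)$. The meet of $\eta_i\res t$ and $\eta_j\res u$ is $\eta_i\res\min\{t,u,\ell(\eta_i\wedge\eta_j)\}$. This minimum tells us whether either of the two nodes is an initial segment of the other. If neither is, they are ordered by $\lx$ as $\eta_i$ and $\eta_j$ are. The same holds for $\nub$. So $\eta_i\res t\mapsto\nu_i\res t$ is an $L_\s$-isomorphism between the sets of all initial segments.
\end{proof}

\begin{rmk}[relabeling]\label{label}
Let $g$ be a strictly increasing map from $(D(\etb),\lx)$ to $\lambda$. For $\eta\in D(\etb)\cup\{\seq{}\}$ put
\[
\eta^g=\seq{g(\eta\res1),g(\eta\res2),\dots,g(\eta)},
\]
and let $\etb^g$ be the tuple of the $\eta_i^g$. Then $\etb^g\sim_\s\etb$ by Lemma \ref{sim}. Indeed, relabeling preserves lengths and $\unlhd$. If $\eta\lx\nu$ are incomparable and their meet has length $t$, then $\eta^g$ and $\nu^g$ agree below $t$, and $\eta^g(t)=g(\eta\res(t+1))<g(\nu\res(t+1))=\nu^g(t)$.
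\end{rmk}

\section{The modeling theorems}\label{sec:mod}

\begin{thm}[$\s$-modeling]\label{smod}
For every $A=(a_\eta\mid\eta\in\W)$ there is an $\s$-indiscernible $C=(c_\eta\mid\eta\in\W)$ that is $\s$-based on $A$.
\end{thm}

\begin{proof}
Take a small $M\prec\CM$ containing $A$. Form $N$ by adding to $M$ the sort $(\omega,<)$ and the tuple-valued functions
\[
F_t(i_1,\dots,i_t)=a_{\seq{i_1,\dots,i_t}}\qquad(t<\omega).
\]
Apply Fact \ref{em} with $J=(\W,\lx)$ to get $N^*$ and $(n_\eta\mid\eta\in\W)$. We may take $N^*$ small, and so regard its $L$-part as an elementary submodel of $\CM$. Define
\[
c_\eta=F_{\ell(\eta)}(n_{\eta\res1},n_{\eta\res2},\dots,n_\eta).
\]

Suppose $\etb\sim_\s\nub$, and let $\pi\colon D(\etb)\to D(\nub)$ be the bijection of Lemma \ref{sim}. As $\pi$ preserves $\lx$, the tuples $(n_\mu\mid\mu\in D(\etb))$ and $(n_{\pi(\mu)}\mid\mu\in D(\etb))$ have the same type in $N^*$. The same terms produce $\bar c_{\etb}$ from the first and $\bar c_{\nub}$ from the second. Hence $C$ is $\s$-indiscernible.

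Suppose $\vDash\theta(\bar c_{\etb})$. Then $N^*$ has an increasing tuple indexed by $D(\etb)$ at which these terms satisfy $\theta$, and therefore so does $N$. In other words, $\vDash\theta(\bar a_{\etb^g})$ for some increasing $g\colon D(\etb)\to\omega$. By Remark \ref{label}, $\etb^g\sim_\s\etb$. Hence $C$ is $\s$-based on $A$.
\end{proof}

\begin{rmk}
The proof is unchanged if the length of $a_\eta$ depends on $\ell(\eta)$. To work over a set of parameters, name its elements in $L$.
\end{rmk}

The next deduction is that of \cite[Thm 4.12]{kks14}.

\begin{thm}[$\str$-modeling]\label{strmod}
For every $A=(a_\eta\mid\eta\in\W)$ there is a $\str$-indiscernible $B=(b_\eta\mid\eta\in\W)$ that is $\str$-based on $A$.
\end{thm}

\begin{proof}
Let $C$ be given by Theorem \ref{smod}. By transitivity and compactness, it is enough to realize $\EM_\str(C)$ together with finitely many formulas $\theta(\bar x_{\etb})\leftrightarrow\theta(\bar x_{\nub})$, where $\etb\sim_\str\nub$.

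Let $\lev(\mub)$ be the set of the numbers $\ell(\mu_i\wedge\mu_j)$. The $\str$-similarity class of $\mub$ determines how these numbers are ordered. So by Lemma \ref{sim}, $\str$-similar tuples with the same $\lev$ are $\s$-similar. Thus, for each of our finitely many pairs $(\theta,\etb)$, the truth value of $\theta(\bar c_{\mub})$ for $\mub\sim_\str\etb$ depends only on $\lev(\mub)$. This gives a $2$-coloring of the subsets of $\omega$ of size $|\lev(\etb)|$; sets that do not arise are colored arbitrarily. By Ramsey's theorem, some infinite $H=\{h_0<h_1<\cdots\}$ is homogeneous for all these colorings.

Let $e(\eta)$ be the sequence of length $h_{\ell(\eta)}$ that has $\eta(t)$ in position $h_t$ for each $t<\ell(\eta)$, and $0$ in all other positions. Then $e$ is an $L_\str$-embedding of $\W$ into itself, so $(c_{e(\eta)}\mid\eta\in\W)$ realizes $\EM_\str(C)$. It also satisfies the chosen equivalences, because $\lev(e(\mub))\subseteq H$ for every $\mub$.
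\end{proof}

\section{Applications}\label{sec:app}

\begin{dfn}[{\cite[Def.~5.1]{kks14}}]
A property of theories is \emph{pre-$\s'$-type} if it asserts the satisfiability of a partial type $\Gamma(x_\eta\mid\eta\in\W)$ such that $\EM_{\s'}(A)\vdash\Gamma$ whenever $A\vDash\Gamma$. The realizations of $\Gamma$ are its \emph{witnesses}. An \emph{$\s'$-type property} is a disjunction, possibly infinite, of pre-$\s'$-type properties.
\end{dfn}

\begin{thm}\label{witness}
If $T$ has an $\s'$-type property, then it has $\s'$-indiscernible witnesses to that property. In particular, a formula with $k$-TP has $\s$-indiscernible witnesses, and a formula with $k$-TP$_1$ or weak $k$-TP$_1$ has $\str$-indiscernible witnesses.
\end{thm}

\begin{proof}
Let $A$ realize the type $\Gamma$ of one of the disjuncts. Theorem \ref{smod} or \ref{strmod} gives an $\s'$-indiscernible $B\vDash\EM_{\s'}(A)$, and then $B\vDash\Gamma$.

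Each of the three tree properties of $\varphi$ says that $\exists x\bigwedge_i\varphi(x,a_{\eta_i})$ holds for all finite chains and fails for all $k$-tuples of a specified kind. Being a chain, an antichain, or a tuple of distant siblings is preserved by $\sim_\str$. Being a tuple of siblings is preserved by $\sim_\s$. So all these conditions belong to the relevant EM-type of any witness.
\end{proof}

\begin{thm}\label{dich}
If $\varphi(x,y)$ has $k$-TP for some $k\geq2$, then some finite conjunction $\bigwedge_{i}\varphi(x,y_i)$ has TP$_1$ or TP$_2$. Consequently, $T$ has TP if and only if it has TP$_1$ or TP$_2$.
\end{thm}

\begin{proof}
By Theorem \ref{witness}, fix an $\s$-indiscernible witness $(a_\eta\mid\eta\in\W)$. Call a set of nodes $X$ \emph{consistent} if $\{\varphi(x,a_\eta)\mid\eta\in X\}$ is consistent.

\smallskip
\noindent\underline{Observation}. Let $E$ be a finite antichain, and for each $\eta\in E$ let $S_\eta$ and $S'_\eta$ be $\s$-similar finite sets. Then $\bigcup_{\eta\in E}\{\eta\}\cat S_\eta$ is consistent if and only if $\bigcup_{\eta\in E}\{\eta\}\cat S'_\eta$ is.

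\smallskip
Indeed, the two unions are $\s$-similar by Lemma \ref{sim}. Prefixing $\eta$ to two nodes preserves their order and adds $\ell(\eta)$ to the length of their meet. Nodes above distinct $\eta,\eta'\in E$ have meet $\eta\wedge\eta'$ and are ordered as $\eta$ and $\eta'$ are.

\smallskip
Define the \emph{width} of a finite set of nodes $S$ by
\[
w(S)=\sup\{\,|E| : E\text{ is a finite antichain and }E\cat S\text{ is consistent}\,\}.
\]
Passing to subsets of $E$, we see that every finite size $\leq w(S)$ is attained. We consider paths and rows,
\[
Z_n=\{0^1,0^2,\dots,0^n\},\qquad R_m=\{\seq0,\seq1,\dots,\seq{m-1}\}\qquad(n,m\geq1).
\]
Since branches are consistent and any $k$ siblings are inconsistent,
\[
w(Z_1)\geq w(Z_2)\geq\cdots\geq1\qquad\text{and}\qquad w(R_1)\geq w(R_2)\geq\cdots\geq w(R_k)=0 .
\]
The two sequences have the same first term, as $Z_1=R_1$.

\medskip
\noindent\underline{Case 1}: $w(Z_1)$ is finite. Choose $n$ so that $r=w(Z_n)$ is as small as possible; note that $r\geq1$. We show that the conjunction of $rn$ instances of $\varphi$ has TP$_1$. By compactness, it suffices to find, for each $h<\omega$, sets $X_\sigma$ of $rn$ nodes ($\sigma\in{}^{h\geq}\omega$) such that the union along each branch is consistent, while $X_\sigma\cup X_\tau$ is inconsistent for incomparable $\sigma,\tau$.

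Put $p=(n+1)h+n$. As $w(Z_p)\geq r$, there is an antichain $E$ of size $r$ with $E\cat Z_p$ consistent. Let $\sigma^*$ be the result of inserting $0^n$ before each entry of $\sigma$, and set
\[
X_\sigma=E\cat\{\sigma^*\}\cat Z_n .
\]
Suppose $\ell(\sigma)=h$, and let $S$ be the set of nonempty initial segments of $\sigma^*\cat0^n$. Then $X_\tau\subseteq E\cat S$ for all $\tau\unlhd\sigma$. Since $S$ is $\s$-similar to $Z_p$, the Observation shows that $E\cat S$ is consistent.

Suppose $\sigma$ and $\tau$ are incomparable. Then $E'=E\cat\{\sigma^*,\tau^*\}$ is an antichain of size $2r>w(Z_n)$. So $X_\sigma\cup X_\tau=E'\cat Z_n$ is inconsistent.

\medskip
\noindent\underline{Case 2}: $w(R_1)$ is infinite. Let $m<k$ be greatest with $w(R_m)$ infinite, and fix an integer $r>w(R_{m+1})$. We show that the conjunction of $rm$ instances of $\varphi$ has TP$_2$. By compactness, it suffices to find $h$ rows of a witnessing array for each $h<\omega$.

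Take an antichain $E$ of size $hr$ with $E\cat R_m$ consistent, and split it into sets $E_0,\dots,E_{h-1}$ of size $r$. For $i<h$ and $j<\omega$ set
\[
S_j=\{\seq{jm},\dots,\seq{jm+m-1}\},\qquad X^i_j=E_i\cat S_j .
\]
Each $S_j$ is $\s$-similar to $R_m$. So by the Observation, $\bigcup_{i<h}X^i_{f(i)}$ is consistent for every $f\colon h\to\omega$.

If $j\neq j'$, then $S_j\cup S_{j'}$ contains a set $\s$-similar to $R_{m+1}$. Now $E_i\cat R_{m+1}$ is inconsistent, because $|E_i|>w(R_{m+1})$. By the Observation, $X^i_j\cup X^i_{j'}$ is inconsistent.

\medskip
It remains to note that TP$_1$ and TP$_2$ each imply TP. A witness to TP$_1$ also witnesses $2$-TP. An array $(a^i_j)$ witnessing $k$-TP$_2$ gives a witness to $k$-TP if we put $a_{\seq{}}=a^0_0$ and $a_{\eta\cat\seq j}=a^{\ell(\eta)+1}_j$.
\end{proof}

\begin{rmk}
The reductions from $k$ to $2$ in \cite{kk11} and \cite[Prop.~13]{ad07} now follow from the two cases.
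\begin{enumerate}
\item In an $\s$-indiscernible witness to $k$-TP$_1$ we have $w(Z_1)<k$. So Case 1 gives a conjunction with TP$_1$.
\item In the tree just built from a $k$-TP$_2$ array, any set of nodes on distinct levels is consistent. This persists in an $\s$-indiscernible tree $\s$-based on it. There the antichains $\{0^i\cat\seq1\mid i<r\}$ show that $w(R_1)$ is infinite. So Case 2 gives a conjunction with TP$_2$.
\end{enumerate}
\end{rmk}

\section{Appendix}

Relabeling also proves the partition theorem \cite[App.~2.6]{sh90}, for which \cite[\S6]{kks14} uses nested inductions. Another proof is given by Grossberg and Shelah \cite{gs86}. We have not compared our argument with theirs, and we claim no priority for the bound below. We use the Erd\H{o}s--Rado theorem \cite{er56}: if $\kappa$ is infinite and $1\leq q<\omega$, then every coloring of the $q$-element subsets of $\beth_{q-1}(\kappa)^+$ with $\kappa$ colors has a homogeneous set of order type $\kappa^+$.

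\begin{thm}
Let $n,m\geq1$, let $\chi$ be an infinite cardinal, and let $\lambda=\beth_{nm}(\chi)^+$. For every $f\colon({}^{n\geq}\lambda)^m\to\chi$ there is a $\chi^+$-branching subtree $I\subseteq{}^{n\geq}\lambda$, occupying all levels $\leq n$, such that $f$ takes equal values on $\s$-similar $m$-tuples from $I$.
\end{thm}

\begin{proof}
Put $q=nm$ and $K={}^{n\geq}(\chi^+)$. If $\etb\in K^m$, then $|D(\etb)|\leq q$. Given a $q$-element set $u\subseteq\lambda$, label the members of $D(\etb)$, in lexicographic order, by the first $|D(\etb)|$ elements of $u$. Call the relabeled tuple $\etb[u]$. By Lemma \ref{sim}, it depends only on $u$ and the $\s$-similarity class of $\etb$, and there are finitely many such classes. So coloring $u$ by the function $\etb\mapsto f(\etb[u])$ uses at most $\chi$ colors. Since $\lambda=\beth_{q-1}(2^\chi)^+$, there is a homogeneous $H\subseteq\lambda$ of order type $(2^\chi)^+$.

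Now $(K,\lx)$ is a well-order of cardinality $\chi^+\leq2^\chi$, so there is a strictly increasing $g\colon K\to H$. Let $I=\{\eta^g\mid\eta\in K\}$. By Remark \ref{label}, $\eta\mapsto\eta^g$ is an $L_\s$-isomorphism of $K$ onto $I$, so $I$ has the required shape. Each $\etb^g$ equals $\etb[u]$ for some $q$-element $u\subseteq H$, obtained by adding larger elements of $H$ to $g(D(\etb))$. By homogeneity, $f(\etb^g)$ depends only on the $\s$-similarity class of $\etb$.
\end{proof}

\end{document}
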